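\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=(\roman*)}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}
\newcommand{\Pz}{\mathcal P_{\mathrm{fin},0}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[On the automorphisms of power monoids]{On the automorphisms of power monoids\\ under one-sided cancellativity}
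\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a monoid $H$, let $\Pf(H)$ be the monoid formed under setwise multiplication by the finite subsets of $H$ that contain the identity. Its automorphisms are known when $H$ is a numerical monoid, a group, or a cancellative commutative monoid with a unit of infinite order.

We determine them for every left- or right-cancellative monoid $H$. With the known exception of the Klein four-group, $\aut(\Pf(H))$ is canonically isomorphic to $\aut(H)$ if $H$ has a non-trivial unit, and to the automorphism group of an explicit central localization of $H$ otherwise. This settles the cases of rational and affine monoids, proposed by Bhowmik and Tringali, and a conjecture of Peng and Deng. The same description holds for a large class of monoids that are cancellative on neither side.
\end{abstract}

\maketitle

\section{Introduction}
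\label{sec:intro}

Let $H$ be a multiplicatively written monoid (our conventions are collected in Section~\ref{subsec:generalities}). The finite subsets of $H$ that contain the identity form a monoid under the operation
\[
(X,Y)\mapsto XY:=\{xy : x\in X,\ y\in Y\}.
\]
This is the \evid{reduced finitary power monoid} $\Pf(H)$ of $H$; see \cite{Tri-Survey} for a survey. If $\sigma\colon H\to K$ is a monoid isomorphism, then $X\mapsto\sigma[X]$ is an isomorphism $\Pf(H)\to\Pf(K)$. Isomorphisms of this form are \evid{inner}, and all others are \evid{outer}.

\begin{remark}
For an additive monoid, products of sets become sumsets and the notation changes to $\Pz(H)$.
\end{remark}

The basic example of an outer automorphism is the \evid{reversion map} $X\mapsto\max X-X$ of $\Pz(\mathbb N)$. It is the only non-trivial automorphism of that monoid, by a theorem of Byrd et al.~\cite[Theorem~1]{BLPS} rediscovered by Tringali and Yan \cite[Theorem~3.2]{TY25}. Bhowmik and Tringali \cite[Theorem~1.2]{BT} showed that $\aut(\Pz(H))$ is trivial for every other numerical monoid $H$, and they proposed extending their theorem to rational monoids (submonoids of $\mathbb Q$) and to affine monoids (finitely generated submonoids of $\mathbb Z^d$). We extend it to all monoids that are cancellative on at least one side.

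The statement needs a construction which, for cancellative commutative monoids, goes back to Rago \cite{Rago-counter,Rago-iso}. Suppose that $H$ is \evid{reduced}, meaning that its only unit is the identity. A \evid{pseudo-unit} of $H$ is a central cancellative element $v$ such that each element of $H$ is a multiple of $v$ or a central divisor of $v$. Let $\wt H$ be the monoid obtained from $H$ by inverting the pseudo-units. If $K$ is also reduced and $\sigma\colon\wt H\to\wt K$ is an isomorphism, then for each $A\in\Pf(H)$ there is exactly one unit $u$ of $\wt K$ such that
\[
\sigma^\sharp(A):=u\,\sigma[A]
\]
belongs to $\Pf(K)$, and $\sigma^\sharp$ is an isomorphism $\Pf(H)\to\Pf(K)$ (see Section~\ref{subsec:pseudo}). For monoids that are not reduced, we simply put $\wt H:=H$ and $\sigma^\sharp(A):=\sigma[A]$.

\begin{theorem}
\label{thm:main}
Let $H$ be a left- or right-cancellative monoid, not isomorphic to the Klein four-group. Then $\sigma\mapsto\sigma^\sharp$ is a group isomorphism from $\aut(\wt H)$ onto $\aut(\Pf(H))$.
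\end{theorem}

For instance, if $H$ is the non-negative cone of a totally ordered abelian group $G$, then $\wt H=G$. Thus the reversion map comes from the automorphism $x\mapsto-x$ of $\mathbb Z$, and the lexicographic cone of $\mathbb Z^d$ gives the automorphism group $\mathrm{GL}_d(\mathbb Z)$. In most familiar cases, however, there are no outer automorphisms.

\begin{corollary}
\label{cor:main}
Let $H$ be a left-cancellative monoid, not isomorphic to the Klein four-group.
\begin{enumerate}
\item If $H$ has a non-trivial unit, then every automorphism of $\Pf(H)$ is inner.
\item If $H$ satisfies the ascending chain condition on principal right ideals and $H\not\cong\mathbb N$, then every automorphism of $\Pf(H)$ is inner. This covers all affine monoids and all free monoids that are not isomorphic to $\mathbb N$.
\item Let $H$ be a non-zero rational monoid, and let $G$ be the group it generates. If $H=\pm(G\cap\mathbb Q_{\ge0})$, then $\aut(\Pz(H))\cong\aut(H)\times\mathbb Z/2\mathbb Z$. Otherwise, every automorphism of $\Pz(H)$ is inner.
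\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} is deduced from a result in which cancellativity is replaced by a local condition. We say that $a\in H$ \evid{disperses} a set $S\subseteq H$ if the map
\[
\mathbb N\times S\to H\colon(n,x)\mapsto a^nx
\]
is injective. The monoid $H$ is \evid{left-dispersive} if each of its finite subsets is dispersed by some element, and \evid{right-dispersive} if its opposite is left-dispersive. Every left-cancellative monoid other than a torsion group is left-dispersive (Lemma~\ref{lem:lc-dispersive}), and $M\times\mathbb N$ is left- and right-dispersive for an arbitrary monoid $M$.

\begin{theorem}
\label{thm:general}
Let $H$ be a left-dispersive monoid, $K$ an arbitrary monoid, and $f\colon\Pf(H)\to\Pf(K)$ an isomorphism.
\begin{enumerate}
\item If $H$ is not reduced, then $f$ is inner.
\item If $H$ is reduced and is either left-cancellative or right-dispersive, then $K$ is reduced and $f=\sigma^\sharp$ for a unique isomorphism $\sigma\colon\wt H\to\wt K$.
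\end{enumerate}
\end{theorem}

These results are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:examples} we show that the description fails for general monoids, even commutative ones, and that left-dispersiveness alone is not enough in item~(ii).

The main new tool is a \emph{lifting} of $f$, that is, a family of bijections $A\to f(A)$ compatible with multiplication on the right (Definition~\ref{def:lifting}). To construct it, we start from the equation $\{1,p\}X=\{1,p\}^3A$. Rago \cite[Lemma~4]{Rago-iso} observed that, for suitable $p$, its solutions are indexed by the subsets of $A$, and deduced that $|f(A)|=|A|$; see also \cite[Proposition~2.4]{BT}. Peng and Deng later followed one particular solution through $f$ in the proof of \cite[Theorem~3.3]{PD}. We count the common solutions of two such equations, and find that the induced bijection between the subsets of $A$ and those of $f(A)$ comes from a bijection between their elements.

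As for earlier results, Rago \cite[Example~2 and Theorem~13]{Rago-finite} proved that all automorphisms of $\Pf(G)$ are inner for a finite abelian group $G$, unless $G$ is the Klein four-group, for which the automorphism group is $S_3\times S_3$. Peng and Deng \cite[Theorems~3.3 and~3.4]{PD} reached the same conclusion for infinite abelian groups and for cancellative commutative monoids with a unit of infinite order. They conjectured it for cancellative commutative monoids, other than the Klein four-group, whose unit group is non-trivial and torsion \cite[Conjecture~3.5]{PD}; this is a special case of Corollary~\ref{cor:main}(i). Most recently, Peng et al.~\cite[Theorem~3.1]{PLL} treated arbitrary groups. For groups, Theorem~\ref{thm:main} is therefore their result, and we invoke it for torsion groups. The proof of Theorem~\ref{thm:general} does not depend on it.

The closest work on reduced monoids is \cite{Rago-iso}, where Rago decides when two cancellative commutative monoids have isomorphic reduced finitary power monoids. Pseudo-units and reversed elements were introduced there, and our Lemmas~\ref{lem:localization} and~\ref{lem:units} extend Lemmas~11, 13, and~15 of that paper beyond the cancellative commutative setting.

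A natural next step would be to treat monoids with a zero, such as the multiplicative monoids of rings, which are never dispersive.

\section{Preliminaries}
\label{sec:prelim}

This section sets up notation, records the results we quote, and proves some elementary facts about dispersive monoids and about $\wt H$.

\subsection{Generalities}
\label{subsec:generalities}
We write $\mathbb N$ for the additive monoid of non-negative integers, $\llb a,b\rrb$ for the set of integers from $a$ to $b$, and $\phi[X]$ for the image of a set $X$ under a map $\phi$. The identity of every multiplicative monoid is denoted by $1$. An element has \evid{infinite order} if its powers are pairwise distinct.

An element $x$ is \evid{left-cancellative} if $xy=xz$ implies $y=z$. Right cancellativity is the dual notion, and \evid{cancellative} means both. A monoid has one of these properties if all its elements do. We use the following facts without comment. Products of left-cancellative elements are left-cancellative. If $xy$ is left-cancellative, then so is $y$. A left-cancellative element $x$ with a right inverse $y$ is a unit, since $xyx=x$ gives $yx=1$.

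Note also that an isomorphism $\Pf(H)\to\Pf(K)$ remains an isomorphism when $H$ and $K$ are both replaced by their opposite monoids.

\subsection{Preparations}
The proof of Theorem~\ref{thm:general} uses only two results from the literature, due respectively to Tringali and Yan \cite[Corollary~3.3]{TY26} and to Bhowmik and Tringali \cite[Lemma~2.3]{BT}.

\begin{proposition}
\label{prop:pullback}
Let $H$ and $K$ be monoids, and let $f\colon\Pf(H)\to\Pf(K)$ be an isomorphism.
\begin{enumerate}
\item There is a bijection $g\colon H\to K$, the \evid{pullback} of $f$, with $f(\{1,x\})=\{1,g(x)\}$ for all $x\in H$.
\item If $a\in H$ has infinite order, then so does $g(a)$, and $g(a^n)=g(a)^n$ for all $n\in\mathbb N$.
\end{enumerate}
\end{proposition}

The next lemma is a variant of \cite[Lemma~2.2]{BT} that needs no cancellativity.

\begin{lemma}
\label{lem:separation}
Let $S$ be a finite subset of a monoid $H$, and let $a\in H$ be such that $n\mapsto a^nx$ is injective on $\mathbb N$ for each $x\in S$. Then $a$ has a positive power $p$ such that the sets $p^iS$ ($i\in\mathbb N$) are pairwise disjoint and left multiplication by $p$ is injective on $p^iS$ for every $i\ge1$. If left multiplication by $p$ is also injective on $S$, then $p$ disperses $S$.
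\end{lemma}

\begin{proof}
Let $x,y\in S$. If $a^rx=a^sy$ and $a^{r'}x=a^{s'}y$, then $a^{r+s'}x=a^{s+s'}y=a^{r'+s}x$, whence $r-s=r'-s'$. So $|r-s|$ is bounded over all pairs $(r,s)$ for which $a^rS$ meets $a^sS$. Moreover, the sequence $|a^nS|$ is non-increasing, hence eventually constant. Thus $p=a^n$ works for all large $n$. The last assertion is immediate.
\end{proof}

\begin{lemma}
\label{lem:lc-dispersive}
A left-cancellative monoid $H$ that is not a torsion group is left-dispersive.
\end{lemma}

\begin{proof}
Let $S\subseteq H$ be finite. By Lemma~\ref{lem:separation} and left cancellativity, it suffices to find $a\in H$ such that $a^nx\ne x$ for all $x\in S$ and $n\ge1$. If $H$ is a group, any element of infinite order will do.

Otherwise, we may assume that $S$ contains a non-unit. Among the non-units in $S$, choose $a$ with $aH$ minimal under inclusion. Suppose that $a^nx=x$ with $x\in S$ and $n\ge1$. Then $xH\subseteq aH\ne H$, so $x$ is a non-unit and $xH=aH$. Writing $a=xy$, we get $a^{n+1}=a^nxy=a$. Hence $a^n=1$, a contradiction.
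\end{proof}

For $p\in H$, $A\in\Pf(H)$, and $V\subseteq A$, we put
\[
M_p(A,V):=A\cup pV\cup p^2A\in\Pf(H).
\]
The following is the observation of Rago mentioned in the introduction.

\begin{lemma}
\label{lem:equation}
Assume that $(i,x)\mapsto p^ix$ is injective on $\llb0,4\rrb\times A$. Then the solutions $X\in\Pf(H)$ of $\{1,p\}X=\{1,p\}^3A$ are the $2^{|A|}$ distinct sets $M_p(A,V)$ with $V\subseteq A$.
\end{lemma}

\begin{proof}
A solution is contained in $\{1,p\}^3A$, so it has the form $\{p^ix:x\in A,\ i\in I_x\}$ for unique sets $I_x\subseteq\llb0,3\rrb$. Such a set is a solution if and only if $I_x+\{0,1\}=\llb0,3\rrb$ for all $x\in A$, that is, if and only if each $I_x$ is $\{0,2\}$ or $\{0,1,2\}$.
\end{proof}

\subsection{Inverting the pseudo-units}
\label{subsec:pseudo}
Let $H$ be a reduced monoid, and let $C(H)$ be its submonoid of central cancellative elements. We embed $H$ in the monoid $Q(H)$ of fractions $xc^{-1}$, with $x\in H$ and $c\in C(H)$, where $xc^{-1}=yd^{-1}$ if and only if $xd=yc$. Left-cancellative elements of $H$ stay left-cancellative in $Q(H)$. Let $\Gamma(H)$ be the group of central units of $Q(H)$, so that $H\cap\Gamma(H)=C(H)$, and set
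\[
D(H):=H\cup C(H)^{-1},\qquad U(H):=\{u\in\Gamma(H):uD(H)=D(H)\}.
\]
A central divisor of an element of $C(H)$ lies in $C(H)$. Therefore, the set of pseudo-units of $H$ is
\[
H_v=\{v\in C(H):v^{-1}H\subseteq D(H)\}.
\]
By definition, $\wt H$ is the submonoid of $Q(H)$ generated by $H$ and $H_v^{-1}$.

\begin{lemma}
\label{lem:localization}
Let $H$ be a reduced monoid, and put $U:=U(H)$.
\begin{enumerate}
\item $U\cap H=H_v$, $U=H_v\cup H_v^{-1}$, and $U\cdot(H\setminus H_v)\subseteq H$.
\item $\wt H=H\cup U$, and $U$ is the group of units of $\wt H$.
\item For each $X\in\Pf(\wt H)$, there is a unique $u\in U$ such that $uX\in\Pf(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $C$, $D$, and $\Gamma$ for $C(H)$, $D(H)$, and $\Gamma(H)$, and note that $D\cap\Gamma=C\cup C^{-1}$.

(i) Clearly $U\cap H\subseteq H_v$. Conversely, let $v\in H_v$. Then $v^{-1}D\subseteq D$ and $vH\subseteq D$. For $c\in C$, the element $v^{-1}c$ lies in $D\cap\Gamma=C\cup C^{-1}$, and hence so does its inverse $vc^{-1}$. Thus $vD=D$, and $U\cap H=H_v$. Since $1\in D$, the group $U$ is contained in $C\cup C^{-1}$, which gives $U=H_v\cup H_v^{-1}$.

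Now let $u\in U$ and $x\in H$ with $ux\notin H$. Then $ux=c^{-1}$ for some $c\in C$. It follows that $x\in C$ and $x^{-1}H=ucH\subseteq uD=D$, so $x\in H_v$.

(ii) By (i), the set $H\cup U$ is closed under multiplication, and so it equals $\wt H$. A unit of $\wt H$ outside $U$ would lie in $H$ together with its inverse. This is impossible, as $H$ is reduced.

(iii) By (i) and the fact that $H$ is reduced, $H_v$ is the non-negative cone of a total order on $U$. If $w$ is the least element of $X\cap U$, then $w^{-1}X\in\Pf(H)$, again by (i). If $u,u'\in U$ and both $uX$ and $u'X$ are in $\Pf(H)$, then $u^{-1},u'^{-1}\in X$. Hence $u'u^{-1}$ and its inverse lie in $H$, and $u=u'$.
\end{proof}

In particular, the map $\sigma^\sharp$ of the introduction is well defined.

\begin{lemma}
\label{lem:sharp}
Let $H$ and $K$ be reduced monoids. For every isomorphism $\sigma\colon\wt H\to\wt K$, the map $\sigma^\sharp$ is an isomorphism $\Pf(H)\to\Pf(K)$. The assignment $\sigma\mapsto\sigma^\sharp$ respects composition and is injective.
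\end{lemma}

\begin{proof}
The units of $\wt K$ are central. So the uniqueness in Lemma~\ref{lem:localization}(iii) shows that $\sigma^\sharp$ is a homomorphism and that $\sigma\mapsto\sigma^\sharp$ respects composition and identities. Thus $\sigma^\sharp$ has inverse $(\sigma^{-1})^\sharp$.

For injectivity, we may assume that $K=H$ and that $\sigma^\sharp$ is the identity. If $x\in H\setminus H_v$, then $\sigma(x)$ is a non-unit of $\wt H$ and so lies in $H$. Hence $\{1,x\}=\sigma^\sharp(\{1,x\})=\{1,\sigma(x)\}$, and $\sigma(x)=x$. If $1\ne v\in H_v$, then $v$ has infinite order and $\{1,\sigma(v)\}$ is a translate of $\{1,v\}$, so $\sigma(v)=v^{\pm1}$. The negative sign would give $\sigma^\sharp(\{1,v,v^3\})=\{1,v^2,v^3\}$, a contradiction. So $\sigma$ fixes $H$, and therefore $\wt H$, pointwise.
\end{proof}

\section{Focus on dispersive monoids}
\label{sec:dispersive}

Throughout this section, $H$ is a left-dispersive monoid, $K$ is a monoid, and $f\colon\Pf(H)\to\Pf(K)$ is an isomorphism with pullback $g$.

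\subsection{Liftings}
We first transfer the hypothesis from $H$ to $K$.

\begin{lemma}
\label{lem:transfer}
For all finite sets $S\subseteq H$ and $T\subseteq K$, there is an element $p\in H$ such that $p$ disperses $S$ and $g(p)$ disperses $T$. Consequently, $K$ is left-dispersive, and $|f(A)|=|A|$ for all $A\in\Pf(H)$.
\end{lemma}

\begin{proof}
After enlarging the sets, we may assume that $1\in T$ and that $f^{-1}(\{1,y,z\})\subseteq S$ for all $y,z\in T$. Choose $a\in H$ that disperses $S$, and put $b:=g(a)$. Every positive power of $a$ disperses $S$. As $a$ has infinite order, so does $b$, and $g(a^n)=b^n$ for all $n$.

Suppose that $n\mapsto b^ny$ is not injective for some $y\in T$. Then $\{b^ny:n\in\mathbb N\}$ is finite, so it contains no power of $b$, and there is $n\ge1$ such that $q:=b^n$ satisfies $q^2y=qy$. Put $p:=a^n$ and $A:=f^{-1}(\{1,y\})$, a two-element subset of $S$. The equations
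\[
\{1,p\}X=\{1,p\}^4A\qquad\text{and}\qquad\{1,q\}Y=\{1,q\}^4\{1,y\}
\]
have the same number of solutions, in $\Pf(H)$ and $\Pf(K)$ respectively. Exactly three sets $I\subseteq\mathbb N$ satisfy $I+\{0,1\}=\llb0,4\rrb$. So the first equation has nine solutions, by the argument of Lemma~\ref{lem:equation}. A solution of the second is the union of $\{q^i:i\in I\}$, for one of these three sets $I$, with $\{y\}$ or $\{y,qy\}$. This gives at most six solutions, a contradiction.

We may therefore apply Lemma~\ref{lem:separation} to $b$ and $T$. Let $q=b^n$ now be the power it provides, and put $p:=a^n$. We have to show that left multiplication by $q$ is injective on $T$. Suppose that $qy=qz$ for distinct $y,z\in T$, and put $B:=\{1,y,z\}$ and $A:=f^{-1}(B)\subseteq S$. Since $|B|\le3$, Proposition~\ref{prop:pullback}(i) gives $|A|\ge|B|>|qB|$.

Let $Y$ be a solution of $\{1,q\}Y=\{1,q\}^3B$. The sets $q^iB$ are pairwise disjoint, so $B\subseteq Y\subseteq B\cup qB\cup q^2B$ and $q(Y\cap q^2B)=q^3B$. As left multiplication by $q$ is injective on $q^2B$, we get $q^2B\subseteq Y$. There are thus at most $2^{|qB|}$ such solutions. But $\{1,p\}X=\{1,p\}^3A$ has $2^{|A|}$ solutions by Lemma~\ref{lem:equation}, a contradiction. This proves the first assertion.

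Finally, take $S=A$ and $T=f(A)$ for any $A\in\Pf(H)$. Lemma~\ref{lem:equation}, applied in $H$ and in $K$, gives $2^{|A|}=2^{|f(A)|}$.
\end{proof}

The next proposition is the key step of the paper.

\begin{proposition}
\label{prop:pointwise}
Let $A\in\Pf(H)$, and let $p\in H$ be such that $p$ disperses $A$ and $g(p)$ disperses $f(A)$. Then there is a bijection $\pi\colon A\to f(A)$ such that
\[
f(M_p(A,V))=M_{g(p)}(f(A),\pi[V]),\qquad\text{for all }V\subseteq A.
\]
\end{proposition}

\begin{proof}
Put $q:=p^5$, so that $g(q)=g(p)^5$. By Lemma~\ref{lem:equation}, there are bijections $\lambda$ and $\mu$ from the power set of $A$ to that of $f(A)$ such that
\[
f(M_p(A,V))=M_{g(p)}(f(A),\lambda(V))\quad\text{and}\quad f(M_q(A,V))=M_{g(q)}(f(A),\mu(V)).
\]
Since $f$ preserves cardinalities, $|\lambda(V)|=|\mu(V)|=|V|$.

Given $V,W\subseteq A$, consider the system
\begin{equation}
\label{eq:system}
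\{1,q\}X=\{1,q\}^3M_p(A,V),\qquad\{1,p\}X=\{1,p\}^3M_q(A,W).
\end{equation}
The elements $p^iq^jx$, with $i\in\llb0,4\rrb$, $j\in\mathbb N$, and $x\in A$, are pairwise distinct. So Lemma~\ref{lem:equation} applies to both equations, and every solution of either is uniquely of the form $X=\bigcup_{i,j=0}^2p^iq^jX_{ij}$ with $X_{ij}\subseteq A$. The first equation says that the two outer columns of the array $(X_{ij})$ are $(A,V,A)$ and that $X_{11}\subseteq V$. The second says that the two outer rows are $(A,W,A)$ and that $X_{11}\subseteq W$. The solutions of the system thus correspond to the arrays
\[
\begin{pmatrix}A&W&A\\V&X_{11}&V\\A&W&A\end{pmatrix}\qquad\text{with }X_{11}\subseteq V\cap W,
\]
and their number is $2^{|V\cap W|}$.

Now $f$ transforms \eqref{eq:system} into the analogous system in $\Pf(K)$ with data $g(p)$, $g(q)$, $f(A)$, $\lambda(V)$, and $\mu(W)$. Hence
\[
|V\cap W|=|\lambda(V)\cap\mu(W)|,\qquad\text{for all }V,W\subseteq A.
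\]
Taking $W=V$ gives $\lambda=\mu$. Define a bijection $\pi\colon A\to f(A)$ by $\lambda(\{x\})=\{\pi(x)\}$. Taking $W=\{x\}$, we see that $x\in V$ if and only if $\pi(x)\in\lambda(V)$. That is, $\lambda(V)=\pi[V]$.
\end{proof}

\begin{definition}
\label{def:lifting}
A \evid{lifting} of $f$ is a family of bijections $\pi_A\colon A\to f(A)$, indexed by $A\in\Pf(H)$, such that
\begin{equation}
\label{eq:lifting}
\pi_{AB}[xB]=\pi_A(x)f(B),\qquad\text{for all }A,B\in\Pf(H)\text{ and }x\in A.
\end{equation}
\end{definition}

\begin{proposition}
\label{prop:lifting}
The isomorphism $f$ has a lifting.
\end{proposition}

\begin{proof}
For each $A$, the bijections $A\to f(A)$ form a finite non-empty set. The product of these discrete spaces is compact, and for a fixed pair $(A,B)$, Eq.~\eqref{eq:lifting} defines a closed subset of it. So it is enough to satisfy Eq.~\eqref{eq:lifting} for finitely many pairs at a time.

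By Lemma~\ref{lem:transfer}, there is a single $p\in H$ such that, for all these pairs, $p$ disperses $AB\supseteq A$ and $g(p)$ disperses $f(AB)\supseteq f(A)$. For each of the sets $A$ and $AB$ involved, take the bijection given by Proposition~\ref{prop:pointwise} for this $p$. Applying $f$ to the identity $M_p(AB,xB)=M_p(A,\{x\})B$ yields
\[
M_{g(p)}(f(AB),\pi_{AB}[xB])=M_{g(p)}(f(A),\{\pi_A(x)\})f(B)=M_{g(p)}(f(AB),\pi_A(x)f(B)),
\]
and Eq.~\eqref{eq:lifting} follows.
\end{proof}

We fix a lifting $(\pi_A)$ from now on, and put
\[
t(A):=\pi_A(1).
\]
The inverses of the maps $\pi_A$ form a lifting of $f^{-1}$, and $K$ is left-dispersive. Every statement below therefore also applies to $f^{-1}$ with this lifting; this is what we mean by ``symmetry''.

Taking unions in Eq.~\eqref{eq:lifting}, we find that
\begin{equation}
\label{eq:sizes}
|VB|=|\pi_A[V]f(B)|,\qquad\text{for all }A,B\in\Pf(H)\text{ and }V\subseteq A.
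\end{equation}
An element $x$ is left-cancellative if and only if $|xB|=|B|$ for all $B\in\Pf(H)$. So $x\in A$ is left-cancellative if and only if $\pi_A(x)$ is. In particular, $t(A)$ is always left-cancellative. Moreover, $\{1,y\}$ and $\{1,g(y)\}$ have the same number of left-cancellative elements, so $y$ is left-cancellative if and only if $g(y)$ is.

\subsection{Reversed elements}
By an \evid{edge} we mean a triple $(A,x,y)$ in which $A\in\Pf(H)$, $x$ is a left-cancellative element of $A$, $y\in H\setminus\{1\}$, and $xy\in A$.

\begin{lemma}
\label{lem:dichotomy}
If $(A,x,y)$ is an edge, then $\pi_A(xy)=\pi_A(x)g(y)$ or $\pi_A(x)=\pi_A(xy)g(y)$.
\end{lemma}

\begin{proof}
Put $h:=g(y)\ne1$, $s:=\pi_A(x)$, and $z:=\pi_A(xy)$. Then $s$ is left-cancellative and $s\ne z$. For every $Y=f(B)\in\Pf(K)$, Eq.~\eqref{eq:sizes} gives
\[
|\{s,z\}Y|=|x\{1,y\}B|=|\{1,y\}B|=|\{1,h\}Y|.
\]
Suppose that $z\ne sh$ and $s\ne zh$, so that $s$, $sh$, and $z$ are distinct. The choice $Y=\{1,h\}$ shows that $1$, $h$, and $h^2$ are distinct and that $zh\in\{sh,z\}$. Then $zh^2\in\{sh^2,z\}$, and the choice $Y=\{1,h^2\}$ gives
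\[
|\{s,sh^2,z\}|=|\{1,h,h^2,h^3\}|.
\]
Hence $z\ne sh^2$ and $h^3\in\{1,h,h^2\}$. For $Y=\{1,h,h^2\}$, the set $\{1,h\}Y$ now has three elements, whereas $\{s,z\}Y$ contains the four distinct elements $s$, $sh$, $sh^2$, and $z$. This is a contradiction.
\end{proof}

We call an edge $(A,x,y)$ \evid{direct} if $\pi_A(xy)=\pi_A(x)g(y)$, and \evid{reversed} otherwise. An element $y\in H$ is \evid{reversed} if it is the last entry of a reversed edge. In particular, $1$ is not reversed.

\begin{lemma}
\label{lem:reversed}
Let $y\in H$, and put $h:=g(y)$ and $P:=\{1,y\}$.
\begin{enumerate}
\item If $y$ is reversed, then $y$ is left-cancellative and has infinite order, every edge with last entry $y$ is reversed, and $h$ is reversed with respect to $f^{-1}$.
\item If $y$ is reversed, then $\pi_{AP}(x)=\pi_A(x)h$ for all $A\in\Pf(H)$ and all left-cancellative $x\in A$. In particular, $t(AP)=t(A)h$.
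\item If $y$ has infinite order, then there is a left-cancellative $z\in K$ such that $f(\{1,y,y^3\})$ equals $z\{1,h^2,h^3\}$ if $y$ is reversed, and $z\{1,h,h^3\}$ if it is not.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(A,x,y)$ be a reversed edge, and put $z:=\pi_A(xy)$. By Lemma~\ref{lem:dichotomy}, we have $\pi_A(x)=zh$ and $z\ne zh^2$. Since $zh$ is left-cancellative, so are $h$, $y$, $xy$, and $z$. It follows that $z$, $zh$, and $zh^2$ are distinct. By Eq.~\eqref{eq:lifting}, the map $\pi_{AP}$ sends $\{x,xy\}$ onto $\{zh,zh^2\}$ and $\{xy,xy^2\}$ onto $\{z,zh\}$. Therefore
\begin{equation}
\label{eq:step}
\pi_{AP}(x)=zh^2,\qquad\pi_{AP}(xy)=zh,\qquad\pi_{AP}(xy^2)=z.
\end{equation}
In particular $x\ne xy^2$, which says that the edge $(f(A),z,h)$ is reversed with respect to $f^{-1}$.

Eq.~\eqref{eq:step} also shows that $(AP,x,y)$ and $(AP,xy,y)$ are reversed edges and that $\pi_{AP}(x)\ne\pi_A(x)$, so that $AP\ne A$. By iteration, $AP^{n+1}\ne AP^n$ for all $n$. Hence $y$ has infinite order, and so does $h$. Applying Eq.~\eqref{eq:step} to the two new edges, we obtain
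\begin{equation}
\label{eq:down}
\pi_{AP^2}(xy^i)=zh^{3-i},\qquad\text{for all }i\in\llb0,3\rrb.
\end{equation}

Next, let $(A',x',y)$ be a direct edge, where $y$ is any left-cancellative element of infinite order, and put $s:=\pi_{A'}(x')$. The map $\pi_{A'P}$ sends $\{x',x'y\}$ onto $\{s,sh\}$ and $\{x'y,x'y^2\}$ onto $\{sh,sh^2\}$, so it sends $x'y^i$ to $sh^i$ for $i\le2$. Repeating this for the direct edges $(A'P,x',y)$ and $(A'P,x'y,y)$ gives
\begin{equation}
\label{eq:up}
\pi_{A'P^2}(x'y^i)=sh^i,\qquad\text{for all }i\in\llb0,3\rrb.
\end{equation}
If $y$ were the last entry of edges of both kinds, then Eqs.~\eqref{eq:sizes}, \eqref{eq:down}, and \eqref{eq:up} would give
\[
|\{1,h^2,h^3\}f(B)|=|\{1,y,y^3\}B|=|\{1,h,h^3\}f(B)|,\qquad\text{for all }B\in\Pf(H).
\]
For $f(B)=\{1,h,h^3\}$, the left-hand side is $7$ and the right-hand side is $6$. This proves (i).

(ii) The map $\pi_{AP}$ sends $\{x,xy\}$ onto $\{\pi_A(x),\pi_A(x)h\}$, and the edge $(AP,x,y)$ is not direct.

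(iii) Put $E:=\{1,y,y^3\}$, and recall that $g(y^i)=h^i$. If $y$ is reversed, then so are $y^2$ and $y^3$, by Eq.~\eqref{eq:down}. The edges $(E,y,y^2)$ and $(E,1,y^3)$ then give the claim with $z=\pi_E(y^3)$.

If $y$ is not reversed, then neither is $y^3$. This follows from (i) and Eq.~\eqref{eq:up} if $y$ is left-cancellative; otherwise $y^3$ is not left-cancellative, and (i) applies. The edges $(E,1,y)$ and $(E,1,y^3)$ now give the claim with $z=t(E)$.
\end{proof}

\begin{lemma}
\label{lem:units}
If $H$ has a reversed element, then $H$ and $K$ are reduced.
\end{lemma}

\begin{proof}
We first show that no unit is reversed. Suppose that $u$ is a reversed unit. Then $u$ has infinite order, so $h:=g(u)$ and $k:=g(u^{-1})$ are distinct. With $P:=\{1,u\}$, we have $\pi_P(1)=\pi_P(u)h\ne\pi_P(u)k$. Thus the edge $(P,u,u^{-1})$ is reversed, and $\pi_P(u)=\pi_P(1)k$. It follows that $k=h^{-1}$.

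The set $A:=\{u^{-2},1,u\}$ satisfies $AP=\{1,u^{-1}\}^2P^2$. By Lemma~\ref{lem:reversed}(ii), we get $t(A)h=k^2h^2=1$, that is, $\pi_A(1)=h^{-1}$. Then $\pi_A(u)=h^{-2}$, and $\pi_A(u^{-2})\in\{h,h^{-3}\}$ by Lemma~\ref{lem:dichotomy}. As $h$ has infinite order, this contradicts $1\in f(A)$.

Now let $y$ be a reversed element, and put $h:=g(y)$. By the above and symmetry, neither $y$ nor $h$ is a unit. Suppose that $H$ has a unit $u\ne1$. Let $x\in\{1,u^{-1}\}$, and put $A_x:=x\{1,y,u\}\in\Pf(H)$ and $z:=\pi_{A_x}(xy)$. Since $y$ is reversed and $u$ is not,
\[
\pi_{A_x}(x)=zh\qquad\text{and}\qquad\pi_{A_x}(xu)=zhg(u).
\]
One of $z$, $zh$, and $zhg(u)$ equals $1$, and both $z$ and $zh$ are left-cancellative. In the last two cases, $z$ and $zh$ would be units, and so would $h$. Therefore $z=1$, and $f(A_x)=\{1,h,hg(u)\}$ for both values of $x$.

As $f$ is injective, $A_1=A_{u^{-1}}$. Each of these sets has exactly one non-unit, so $uy=y$. But then the reversed edges $(A_1,1,y)$ and $(A_1,u,y)$ give $\pi_{A_1}(1)=\pi_{A_1}(y)h=\pi_{A_1}(u)$, which is absurd. So $H$ is reduced, and by symmetry so is $K$.
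\end{proof}

The next lemma is the only place where the additional hypothesis of Theorem~\ref{thm:general}(ii) is needed.

\begin{lemma}
\label{lem:central}
Assume that $H$ is left-cancellative or right-dispersive. If $y\in H$ is reversed, then $y$ and $g(y)$ are central and cancellative in $H$ and $K$, respectively.
\end{lemma}

\begin{proof}
If $H$ is left-cancellative, then so is $K=g[H]$. If $H$ is right-dispersive, then so is $K$, by Lemma~\ref{lem:transfer} for the opposite monoids. By symmetry, it is thus enough to consider $h:=g(y)$. As $h$ is left-cancellative, we only need to show that it is central.

Let $x\in H\setminus\{1\}$, and put $k:=g(x)$, $A:=\{1,x\}$, and $P:=\{1,y\}$. If $x$ is reversed, then $x$ and $\pi_A(x)$ are left-cancellative, and Lemma~\ref{lem:reversed} gives
\[
\pi_A(x)hk=\pi_{AP}(x)k=t(AP)=t(A)h=\pi_A(x)kh.
\]
Hence $hk=kh$. If $x$ is not reversed, then
\[
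t(A)hk=t(AP)k=\pi_{AP}(x)\in\pi_A(x)\{1,h\}=t(A)\{k,kh\},
\]
and $\pi_{AP}(x)=t(A)kh$ when $x$ is left-cancellative. This finishes the proof if $H$ is left-cancellative. It also shows, using only that $H$ is left-dispersive, that
\begin{equation}
\label{eq:half}
hk\in\{k,kh\},\qquad\text{for all }k\in K.
\end{equation}

Suppose now that $H$ is right-dispersive. Then $f$ also has a lifting as an isomorphism between the power monoids of the opposite monoids. We claim that $y$ is reversed for this lifting too. If not, then Lemma~\ref{lem:reversed}(iii), applied to both liftings, shows that $E:=\{1,y,y^3\}$ satisfies
\[
f(E)=z\{1,h^2,h^3\}=\{1,h,h^3\}z',
\]
where $z$ is left-cancellative and $z'$ is right-cancellative in $K$. This leads to the contradiction
\[
6=|E^2|=|f(E)^2|=|z\{1,h^2,h^3\}\{1,h,h^3\}z'|=7.
\]
So Eq.~\eqref{eq:half} holds in the opposite monoid as well, that is, $kh\in\{k,hk\}$ for all $k\in K$. The two relations together force $hk=kh$.
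\end{proof}

We end the section with the case in which nothing is reversed. The reduction to sets with trivial stabilizer in the proof is as in \cite[Lemma~4.5]{PLL}.

\begin{proposition}
\label{prop:inner}
If no element of $H$ is reversed, then $g$ is an isomorphism and $f(A)=g[A]$ for all $A\in\Pf(H)$.
\end{proposition}

\begin{proof}
By hypothesis, $\pi_A(x)=t(A)g(x)$ for all $x\in A$. Since $1\in f(A)$, the left-cancellative element $t(A)$ has a right inverse, so it is a unit. Eq.~\eqref{eq:lifting} becomes
\begin{equation}
\label{eq:direct}
t(AB)\,g[xB]=t(A)g(x)f(B),\qquad\text{for all }A,B\in\Pf(H)\text{ and }x\in A.
\end{equation}

Let $x,y\in H$ with $y\ne1$, and put $P:=\{1,y\}$ and $h:=g(y)$. We claim that $t(AP)=t(A)$ for some $A\in\Pf(H)$ containing $x$. Start with $A=\{1,x\}$. Eq.~\eqref{eq:direct}, used at $1\in A$, gives $t(AP)\{1,h\}=t(A)\{1,h\}$. If $t(AP)\ne t(A)$, then $h^2=1$, hence $P^2=P$, and we replace $A$ by $AP$. For such a set $A$, Eq.~\eqref{eq:direct} reads $\{g(x),g(xy)\}=\{g(x),g(x)h\}$, so $g(xy)=g(x)g(y)$.

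Thus $g$ is an isomorphism, and we may assume that $K=H$ and that $g$ is the identity. Then $f(A)=t(A)A$ and $t(A)^{-1}\in A$ for all $A$. In particular, $f$ fixes every finite group of units. Moreover, Eq.~\eqref{eq:direct} with $x=1$ gives $f(B)=t(A)^{-1}t(AB)B$, which has the following consequence.
\begin{itemize}
\item[$(\ast)$] If $AB=A'B'$ and $t(A)=t(A')$, then there is a unit $s$ such that $f(B)=sB$ and $f(B')=sB'$.
\end{itemize}

We prove that $f(B)=B$ by induction on $|B|$. For a group of units $G\subseteq B$, put $B_G:=(B\setminus G)\cup\{1\}$, and note that $GB_G=GB$. The units $u$ with $uB=B$ form a group $\Sigma\subseteq B$. If $\Sigma$ is non-trivial, then $|B_\Sigma|<|B|$, and so $f(B)=f(\Sigma)f(B_\Sigma)=\Sigma B_\Sigma=B$.

Suppose that $\Sigma$ is trivial, and put $w:=t(B)^{-1}$. Then $w^{-1}$ is the only unit $s$ with $f(B)=sB$. For a unit $u\in B$, we have $u^{-1}B\in\Pf(H)$ and
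\[
\{1,u^{-1}\}B=\{1,u\}(u^{-1}B).
\]
Also $t(\{1,u^{-1}\})=t(\{1,u\})$. This is trivial if $u^2=1$. Otherwise both sides are $1$, as no other unit stabilizes $\{1,u\}$ or $\{1,u^{-1}\}$. By $(\ast)$, we get $1\in f(u^{-1}B)=w^{-1}u^{-1}B$, that is, $uw\in B$.

It follows that all powers of $w$ lie in $B$, so they form a finite group $G$. Applying $(\ast)$ to $GB=GB_G$ gives $1\in f(B_G)=w^{-1}B_G$. Hence $w\in B_G\cap G=\{1\}$, and $f(B)=B$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We keep the notation of Section~\ref{sec:dispersive}. Item (i) follows from Lemma~\ref{lem:units} and Proposition~\ref{prop:inner}. In (ii), the same two results show that $K$ is reduced, and the uniqueness of $\sigma$ is part of Lemma~\ref{lem:sharp}. It remains to construct $\sigma$.

By Lemma~\ref{lem:central}, we may define
\[
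\sigma\colon H\to Q(K)\colon x\mapsto\begin{cases}g(x)^{-1}&\text{if $x$ is reversed,}\\ g(x)&\text{otherwise.}\end{cases}
\]
Lemmas~\ref{lem:dichotomy} and~\ref{lem:reversed}(i), applied to the edges $(A,1,x)$, give
\begin{equation}
\label{eq:affine}
\pi_A(x)=t(A)\sigma(x)\text{ for all }x\in A,\qquad\text{and so}\qquad f(A)=t(A)\sigma[A].
\end{equation}

We check that $\sigma$ is a homomorphism. Let $x,y\in H$ with $y\ne1$, and put $A:=\{1,x\}$, $P:=\{1,y\}$, and $h:=g(y)$. By Eqs.~\eqref{eq:lifting} and \eqref{eq:affine},
\[
t(AP)\{\sigma(x),\sigma(xy)\}=t(A)\sigma(x)\{1,h\}.
\]
If $y$ is reversed, then $t(AP)=t(A)h$, and $h$ is a central unit of $Q(K)$. If not, then $t(AP)\{1,h\}=t(A)\{1,h\}$, and $t(AP)=t(A)$ because $h^2\ne1$ in the reduced monoid $K$. In both cases, cancelling on the left gives $\{\sigma(x),\sigma(xy)\}=\{\sigma(x),\sigma(x)\sigma(y)\}$. So $\sigma(xy)=\sigma(x)\sigma(y)$.

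If $c\in C(H)$, then $\sigma(c)$ commutes with every $\sigma(x)$, and hence $g(c)$ commutes with every $g(x)$. As $g(c)$ is left-cancellative, $g(c)\in C(K)$. Thus $\sigma(c)$ is a central unit of $Q(K)$, and $\sigma$ extends to a homomorphism $Q(H)\to Q(K)$ that maps $D(H)$ into $D(K)$. By symmetry, $f^{-1}$ yields a homomorphism $Q(K)\to Q(H)$ that maps $D(K)$ into $D(H)$. The two are mutually inverse, because $x$ is reversed if and only if $g(x)$ is.

We now identify $Q(H)$ with $Q(K)$ through $\sigma$. Then $D(H)=D(K)=:D$, and consequently $U(H)=U(K)=:U$. Moreover, $g(x)=x^{-1}$ if $x$ is reversed, and $g(x)=x$ otherwise.

For $A\in\Pf(H)$, put $m(A):=\pi_A^{-1}(1)\in A$, so that $t(A)m(A)=1$. If $m(A)$ is not reversed, then it lies in $K$, and $t(A)$ is a unit of $K$. Therefore
\begin{equation}
\label{eq:alternative}
t(A)=1,\qquad\text{or}\qquad m(A)\text{ is reversed and }t(A)=m(A)^{-1}.
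\end{equation}

We claim that every reversed $y\in H$ is a pseudo-unit. We know that $y\in C(H)$. Let $x\in H$, and put $A:=\{1,x,y\}$. Since $1\ne y^{-1}\in K$ and $K$ is reduced, $y\notin K$. As $t(A)A=f(A)\subseteq K$, we have $t(A)\ne1$. So $m(A)$ is reversed and equals $x$ or $y$. If $m(A)=y$, then $y^{-1}x\in f(A)\subseteq D$. If $m(A)=x$, then $x^{-1}y$ is a central unit of $Q(K)$ that lies in $K$, and so $y^{-1}x\in C(K)^{-1}\subseteq D$. Thus $y^{-1}H\subseteq D$, as claimed.

By Lemma~\ref{lem:localization}, the reversed elements and their inverses lie in $U$. Hence
\[
\wt H=H\cup U=g[H]\cup U=\wt K,
\]
which means that $\sigma$ restricts to an isomorphism $\wt H\to\wt K$. Finally, $t(A)\in U$ for every $A$ by Eq.~\eqref{eq:alternative}, and Eq.~\eqref{eq:affine} says that $f=\sigma^\sharp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $\sigma\mapsto\sigma^\sharp$ is an injective group homomorphism. This is Lemma~\ref{lem:sharp} if $H$ is reduced, and it is clear otherwise. For surjectivity, we may assume that $H$ is left-cancellative, since the statement is unchanged on passing to the opposite monoid.

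If $H$ is not a torsion group, then Lemma~\ref{lem:lc-dispersive} and Theorem~\ref{thm:general} apply. If $H$ is a torsion group, then $\wt H=H$, and we appeal to \cite[Theorem~3.1]{PLL}: for every group $G$ not isomorphic to the Klein four-group, all automorphisms of $\Pf(G)$ are inner.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, all automorphisms are inner when $\wt H=H$. This gives (i). For the other items, suppose that $\wt H\ne H$, so that $H$ is reduced and has a pseudo-unit $v\ne1$. By Lemma~\ref{lem:localization}(i),
\begin{equation}
\label{eq:divisible}
v^{-n}x\in H,\qquad\text{for all }x\in H\setminus H_v\text{ and }n\in\mathbb N.
\end{equation}

(ii) If $x\in H\setminus H_v$, then the ascending chain of right ideals $v^{-n}xH$ stabilizes. This gives $x\in xvH$, so $v$ is a unit of $H$, a contradiction. Thus $H=H_v$ is the non-negative cone of a non-trivial totally ordered abelian group. By the chain condition, this cone is well ordered. It is therefore generated by its least non-identity element, and $H\cong\mathbb N$. The chain condition holds in affine monoids by Dickson's lemma, and in free monoids by a comparison of lengths.

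(iii) A reduced rational monoid cannot have elements of both signs, so we may assume that $H\subseteq\mathbb Q_{\ge0}$. Then Eq.~\eqref{eq:divisible} forces $H=H_v$. Hence $H\cup(-H)$ is a group, and $H=G\cap\mathbb Q_{\ge0}$.

Conversely, if $H=\pm(G\cap\mathbb Q_{\ge0})$, then $\wt H=G$. Every automorphism of $G$ is multiplication by a non-zero rational, and those with a positive multiplier correspond to the automorphisms of $H$. So $\aut(G)\cong\aut(H)\times\mathbb Z/2\mathbb Z$.
\end{proof}

\section{Beyond cancellativity}
\label{sec:examples}

The first example shows how far from cancellative a monoid covered by Theorem~\ref{thm:general} can be. The other two concern the hypotheses of that theorem.

\begin{example}
Let $M$ be any non-trivial monoid, and put $H:=M\times\mathbb N$. Then every automorphism of $\Pf(H)$ is inner.

Indeed, a given finite set is dispersed by the central element $(1,n)$ for large $n$, so $H$ is left- and right-dispersive. By Theorem~\ref{thm:general}, it suffices to show that $H_v$ is trivial when $M$ is reduced. Let $(c,n)\in H_v$. The element $(1,n+1)$ does not divide $(c,n)$, so it is a multiple of it, and $c=1$. For $m\in M\setminus\{1\}$, the element $(m,0)$ is not a central divisor of $(1,n)$, so it is a multiple of it, and $n=0$.
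\end{example}

\begin{example}
Let $H$ be the commutative monoid generated by $x$ and $a$ subject to $xa=a$. It is the union of the infinite cyclic submonoids $\langle x\rangle$ and $\langle a\rangle$, and $x$ is cancellative. The map $A\mapsto(A\cap\langle x\rangle,A\cap\langle a\rangle)$ identifies $\Pf(H)$ with $\Pz(\mathbb N)\times\Pz(\mathbb N)$, which has at least eight automorphisms. On the other hand, $\wt H=\{x^i:i\in\mathbb Z\}\cup\langle a\rangle$ has only two. So one cancellative element of infinite order is not enough for the conclusion of Theorem~\ref{thm:main}.
\end{example}

\begin{example}
We construct a reduced left-dispersive monoid for which the conclusion of Theorem~\ref{thm:general}(ii) fails. In the free abelian group on $a$ and $y$, consider the lexicographic cone
\[
L:=\{y^j:j\ge0\}\cup\{a^iy^j:i\ge1,\ j\in\mathbb Z\}.
\]
Let $H$ be the disjoint union of $L$ and $I:=\mathbb N\times\{-1,0,1\}$. Define $\chi\colon H\to\{-1,0,1\}$ by $\chi(y^j):=(-1)^j$ and $\chi(x):=0$ for all other $x$. Extend the multiplication of $L$ to $H$ by
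\[
a^iy^j\cdot(n,\varepsilon):=(n+i,\varepsilon)\qquad\text{and}\qquad(n,\varepsilon)\cdot x:=(n,\varepsilon\chi(x))\quad(x\in H).
\]
The map $\chi$ is multiplicative, and associativity follows. The monoid $H$ is reduced, and each finite subset is dispersed by a large power of $a$. Its central elements are the even powers of $y$. Since $y$ is neither central nor a multiple of $y^{2j}$ with $j\ge1$, we have $H_v=\{1\}$ and $\wt H=H$.

Let $\rho$ be the automorphism $a^iy^j\mapsto a^iy^{-j}$ of the group $\wt L$. For $X\in\Pf(L)$, we have $\rho^\sharp(X)=y^m\rho[X]$, where $y^m$ is the highest power of $y$ in $X$. So $\rho^\sharp$ preserves both the set of exponents of $a$ that occur in $X$ and the set $\chi[X]$. Now, for $A,B\in\Pf(H)$,
\[
AB\cap L=(A\cap L)(B\cap L)\qquad\text{and}\qquad AB\cap I=(A\cap L)(B\cap I)\cup(A\cap I)B.
\]
The last set depends only on $A\cap I$, $B\cap I$, $\chi[B]$, and the exponents of $a$ in $A\cap L$. Consequently,
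\[
A\mapsto\rho^\sharp(A\cap L)\cup(A\cap I)
\]
is an automorphism of $\Pf(H)$. It fixes $\{1,y\}$ and moves $\{1,y,y^3\}$, so it is outer, although $\wt H=H$.
\end{example}

\end{document}
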